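\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Finding steady-state manifolds of unknown Markovian and non-Markovian systems at the cost of finding one steady state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady-state manifold of an open quantum system contains its noiseless subsystems. The algebraic approach to finding it requires the Kraus operators and a steady state, and it returns only the part supported on that state. We give an approach that requires neither and returns the whole manifold, for Markovian and non-Markovian systems alike. For dimension $d$ and relaxation time $\tau$, it finds the exact dimensions of the noiseless subsystems and their encoding within diamond distance $\epsilon$. It uses the dynamics $\tilde O(\tau d^2/\epsilon^2)$ times with joint measurements, or $\tilde O(\tau d^3/\epsilon^2)$ times with single-copy measurements and no ancilla. Process tomography would need $d^4$ and $d^6$ in place of $d^2$ and $d^3$. Both of our bounds are optimal up to logarithmic factors, even when the manifold consists of a single state. The proof combines an amplification procedure for conserved quantities with a stability theorem for steady-state manifolds.
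\end{abstract}
\maketitle

\section{Introduction}

Coupling to an environment degrades most states of a quantum system, but some states can survive it unchanged. These steady states support passive error protection in decoherence-free subspaces and noiseless subsystems \cite{ZR,LCW,KLV}, as well as dissipative state preparation and computation \cite{Diehl,VWC}. To exploit them, one has to know the steady-state manifold (SSM) and its decomposition into subsystems.

Several methods find this decomposition from a mathematical description of the noise. Zhang, Yu, Huang, and Tong \cite{Zhang} treated arbitrary Markovian and non-Markovian dynamics. From the Kraus operators at all times and one steady state, they obtained the part of the SSM supported on that state. For a single known channel no such state is needed \cite{BNPV,GFY}, and the algorithm of Fawzi, Rahaman, and Taheri runs in time $O(d^6\log d)$ in dimension $d$ \cite{FRT}.

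For an actual device, the description must first be measured. Process tomography to accuracy $\epsilon$ takes on the order of $d^4/\epsilon^2$ uses of a general channel \cite{MB,CGOYZ}, and $d^6/\epsilon^2$ uses without quantum memory \cite{BGM,CO}. Its output also cannot be fed directly into the exact algebraic methods, since a generic small error destroys the degeneracy of the steady states. Some methods avoid full tomography. Mahler \textit{et al.} identified a decoherence-free subspace from fewer measurement settings \cite{Mahler}, Zhan \textit{et al.} learned conserved sums of few-body observables \cite{Zhan}, and Teretenkov \textit{et al.} inferred hidden algebraic structures from data \cite{TKP}. To our knowledge, the number of uses needed to find a general SSM has not been determined.

Here we determine it up to logarithmic factors, which we hide in the notation $\tilde O$. Given a bound $\tau$ on the relaxation time, and neither Kraus operators nor a steady state, the whole SSM can be found with $\tilde O(\tau d^2/\epsilon^2)$ uses of the dynamics. With single-copy measurements, $\tilde O(\tau d^3/\epsilon^2)$ uses suffice. Finding just one steady state already costs this much in the worst case. Section~\ref{sec2} relates the SSM to conserved quantities. Section~\ref{sec3} proves that a few noisy matrices determine the SSM. Section~\ref{sec4} shows how to measure these matrices and proves the upper and lower bounds. Section~\ref{sec5} gives three examples, and Sec.~\ref{sec6} concludes.

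\section{Asymptotic projection, conserved quantities, and their relation to the steady-state manifold}\label{sec2}

Let $\cH$ have dimension $d\ge2$, and let $L(\cH)$ be its operator algebra. We write $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$, and $\|\cdot\|_\diamond$ for the operator, trace, Hilbert-Schmidt, and diamond norms. A star denotes the dual of a map, and $C,c$ denote positive absolute constants.

The dynamics is a family of completely positive trace-preserving (CPTP) maps $\cE_t$, where $t$ ranges over a finite set or, continuously, over an interval. No composition law is assumed. As in Ref.~\cite{Zhang}, the SSM is $\{X\in L(\cH)\,|\,\cE_t(X)=X,\ \forall t\}$.

A \emph{use} of the dynamics is one application of $\cE_t$, for a chosen $t$, with a freshly prepared environment. A \emph{single-copy protocol} consists of runs in which the system alone is prepared, subjected to a sequence of uses, and measured. Each run may depend on earlier outcomes. A \emph{general protocol} may also employ ancillas, quantum memory, and joint measurements. We treat both at once by setting $\nu=3$ for single-copy protocols and $\nu=2$ for general ones.

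Fix a probability measure $\mu$ of full support on the set of times, and define
\begin{equation}
\cF=\frac12\Big(\id+\int\cE_t\,d\mu(t)\Big),\qquad \cP=\lim_{n\to\infty}\cF^n .
\end{equation}
The map $\cF$ is implemented by tossing a coin and sampling $t$. Its only eigenvalue of modulus one is $1$, so the limit exists and is an idempotent CPTP map.

We need the known structure of idempotent CPTP maps \cite{Lindblad,BNPV}. There is a decomposition $\cH=\cH_0\oplus\bigoplus_\alpha\cH_{\alpha,1}\otimes\cH_{\alpha,2}$, with full-rank states $\rho_\alpha$ on $\cH_{\alpha,2}$, such that the range of $\cP$ is $\bigoplus_\alpha L(\cH_{\alpha,1})\otimes\rho_\alpha$. Put $n_\alpha=\dim\cH_{\alpha,1}$ and $d_\alpha=\dim\cH_{\alpha,2}$. Let $P_\alpha$ project onto the $\alpha$th block, and let $P=\sum_\alpha P_\alpha$. The algebra $\cN=\bigoplus_\alpha L(\cH_{\alpha,1})$ acts on $\cK=\bigoplus_\alpha\cH_{\alpha,1}$. For $a\in\cN$, set
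\begin{equation}
\Gamma(a)=\bigoplus_\alpha a_\alpha\otimes\rho_\alpha,\qquad
\pi(a)=\bigoplus_\alpha a_\alpha\otimes I .
\end{equation}
We call $\Gamma$ the encoding. It gives a factorization $\cP=\Gamma\Lambda$, where $\Lambda:L(\cH)\to\cN$ is CPTP and $\Lambda\Gamma=\id$. With $J=\Lambda^*$, we have $\cP^*=J\Gamma^*$ and $\Gamma^*J=\id$. The operators $J(a)$ are the conserved quantities of $\cP$. Finally, put $\sigma=\cP(I)$ and $Y=\Lambda(I)$, so that $\sigma=\Gamma(Y)$. The next lemma collects elementary facts. Its first two parts hold for every idempotent CPTP map.

\begin{lemma}\label{l1}
(a) For $a\in\cN$ and $W\in L(\cH)$, we have $PJ(a)=J(a)P=\pi(a)$ and $\Gamma^*(WJ(a))=\Gamma^*(W)a$.

(b) $Y_\alpha\ge d_\alpha I$ for every $\alpha$.

(c) There are states $\rho_\alpha(t)$ such that $\cE_t\Gamma(a)=\bigoplus_\alpha a_\alpha\otimes\rho_\alpha(t)$.
\end{lemma}

For (a), let $p\in\cN$ be a projection. Then $0\le J(p)\le I$ and $\Tr[J(p)\Gamma(x)]=\Tr(px)$. Taking $x=p$ and $x=I-p$ shows that $J(p)$ is the identity on the range of $\pi(p)$ and vanishes on the range of $\pi(I-p)$. The first identity follows by linearity. The second follows from the first and the formula $\Gamma^*(Z)_\alpha=\Tr_2[(I\otimes\rho_\alpha)P_\alpha ZP_\alpha]$.

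For (b) and (c), let $p=\ket v\bra v$ with $v\in\cH_{\alpha,1}$ a unit vector. By (a), $\Tr(pY)=\Tr J(p)\ge\Tr\,\pi(p)=d_\alpha$, which is (b). The function $\Tr[(I-\pi(p))\cE_t\Gamma(p)]$ is nonnegative and continuous, and its $\mu$ average is zero. It therefore vanishes for all $t$. Each Kraus operator of $\cE_t$ thus preserves $v\otimes\cH_{\alpha,2}$ for every $v$, so it acts on the block as $I\otimes K_\alpha$. This gives (c) and proves Lemma~\ref{l1}.

Call a block \emph{steady} if $\rho_\alpha(t)=\rho_\alpha$ for all $t$. Every element of the SSM is fixed by $\cF$, so part (c) gives
\begin{equation}\label{ssm}
\mathrm{SSM}=\bigoplus_{\alpha\ \mathrm{steady}}L(\cH_{\alpha,1})\otimes\rho_\alpha .
\end{equation}
Finitely many experiments cannot distinguish stationarity from arbitrarily slow motion. We therefore assume that an integer $\tau$ and an accuracy $0<\epsilon\le1$ are given such that:

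(A1) $\|\cF^\tau-\cP\|_\diamond\le1/2$.

(A2) Each block that is not steady has $\|\rho_\alpha(t)-\rho_\alpha\|_1\ge\epsilon$ on a set of times of measure at least $1/\tau$.

Every family satisfies both conditions when $\epsilon$ is small enough and $\tau$ is large enough. Condition (A2) is void if the maps commute, as for a single channel or a Markovian semigroup, since $\cE_t$ then preserves the range of $\cP$. It is also void for unital maps, since $I=\Gamma(Y)$ is then steady.

\section{Stability of steady-state manifolds}\label{sec3}

We now show that $\sigma$ and a few conserved quantities determine $\Gamma$ robustly. The conserved quantities must generate $\cN$ in a quantitative sense, modeled on quantum expanders \cite{Hastings}. Call unitaries $u_1,\dots,u_M\in\cN$ \emph{$g$-expanding} if
\begin{equation}\label{exp}
\frac1M\sum_k\|[u_k,X]\|_2^2\ge g\,\|X-\cT(X)\|_2^2
\end{equation}
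for all $X\in L(\cK)$. Here $\cT(X)=\int uXu^\dagger du$ is the Haar average over the unitaries of $\cN$, which is the orthogonal projection onto the center of $\cN$. Put $\kappa=\lceil4g^{-1}\ln(2d^2)\rceil$.

\begin{lemma}\label{l2}
Let the $u_k$ be $g$-expanding, and let $\chi_1,\chi_2$ be finite-dimensional unital $*$-representations of $\cN$. For any operator $X$ between their spaces, $\bar X=\int\chi_1(u)X\chi_2(u)^\dagger du$ satisfies $\chi_1(a)\bar X=\bar X\chi_2(a)$ for all $a\in\cN$, and
\begin{equation}
\|X-\bar X\|\le\kappa\max_k\|\chi_1(u_k)X-X\chi_2(u_k)\| .
\end{equation}
\end{lemma}

The intertwining relation follows from invariance of the Haar measure. For the bound, define
\[
\cT_1(X)=\frac X2+\frac1{4M}\sum_k\big(u_kXu_k^\dagger+u_k^\dagger Xu_k\big).
\]
This map is self-adjoint. By Eq.~(\ref{exp}), its spectrum on the kernel of $\cT$ lies in $[0,1-g/4]$. Expand in the at most $d^2$ matrix units of $L(\cK)$. This shows that $(\cT_1^\kappa-\cT)\otimes\id$ has norm at most $d^2e^{-g\kappa/4}\le1/2$ with respect to the operator norm, for any ancilla.

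The representation $\chi_1\oplus\chi_2$ embeds in $\cK$ tensored with an ancilla, so we may regard $X$ as an operator there. Put $X_0=X-\bar X$, and let $\Delta$ be the maximum in the lemma. Since $\cT_1$ is a contraction and $\|X_0-\cT_1X_0\|\le\Delta/2$,
\[
\|X_0\|\le\|X_0-\cT_1^\kappa X_0\|+\|\cT_1^\kappa X_0\|\le\frac{\kappa\Delta}2+\frac{\|X_0\|}2 .
\]
This proves Lemma~\ref{l2}.

A \emph{model} is an idempotent CPTP map on $L(\cH)$ together with $g$-expanding unitaries $u_1,\dots,u_M$ in its algebra. We say that it \emph{fits} the matrices $\hat U_1,\dots,\hat U_M,\hat\sigma$ with accuracy $\eta$ if
\begin{equation}\label{fit}
\|\hat U_k-J(u_k)\|\le2\eta\ \ \forall k,\qquad
\pm(\hat\sigma-\sigma)\le\eta(\sigma+I).
\end{equation}
Primes will mark the objects of a second model.

\begin{theorem}\label{t1}
Suppose that two models fit the same matrices with accuracy $\eta\le10^{-3}\kappa^{-3}$. Then they have the same number of blocks and the same dimensions $n_\alpha$. After relabeling the blocks and identifying $\cH_{\alpha,1}$ with $\cH'_{\alpha,1}$ by suitable unitaries,
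\begin{equation}
\|\Gamma-\Gamma'\|_\diamond\le10^3\kappa^3\eta .
\end{equation}
\end{theorem}

The bound is linear in $\eta$ and does not depend on the smallest eigenvalue of any $\rho_\alpha$. We prove it in three stages.

First, we identify the algebras, using a rounding argument of the kind introduced by Christensen \cite{Christensen}. The map $\Theta=\Gamma'^*J:\cN\to\cN'$ is unital and completely positive, and $\|\Theta(u_k)-u'_k\|\le4\eta$. Write one of its blocks in Stinespring form, $\Theta_\beta(a)=V^\dagger\chi(a)V$, and let $e=VV^\dagger$. Then
\[
\|(I-e)\chi(u_k)V\|^2=\|I-\Theta_\beta(u_k)^\dagger\Theta_\beta(u_k)\|\le8\eta ,
\]
and the same holds for $u_k^\dagger$. Hence $\|[e,\chi(u_k)]\|\le\sqrt{8\eta}$, and Lemma~\ref{l2} gives $\|e-\bar e\|\le\delta:=\kappa\sqrt{8\eta}$.

Let $f$ be the spectral projection of $\bar e$ above $1/2$. It commutes with $\chi(\cN)$, and $\|f-e\|\le2\delta<1$. In the polar decomposition $fV=\tilde VS$, the isometry $\tilde V$ therefore has the same range as $f$, and $\|S-I\|\le4\delta^2$. So $\phi_\beta(a)=\tilde V^\dagger\chi(a)\tilde V$ is a unital $*$-homomorphism, and
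\[
\Theta_\beta(a)=S\phi_\beta(a)S+V^\dagger(I-f)\chi(a)(I-f)V .
\]
This gives $\|\Theta_\beta(a)-\phi_\beta(a)\|\le12\delta^2\|a\|$. Thus $\phi=\bigoplus_\beta\phi_\beta$ satisfies $\|\phi(u_k)-u'_k\|\le100\kappa^2\eta$.

Exchanging the models gives $\phi':\cN'\to\cN$ with the analogous property, so $\|\phi'\phi(u_k)-u_k\|\le200\kappa^2\eta$. Lemma~\ref{l2} with $X=I$ then gives an intertwiner of $\phi'\phi$ and $\id$ within $1/5$ of $I$. This intertwiner is invertible, so $\phi$ is injective. By symmetry so is $\phi'$, and $\phi$ is an isomorphism. From now on we use it to identify $\cN'$ with $\cN$.

Second, we compare the two embeddings in $\cH$. Regard $Q=PP'$ as an operator from $P'\cH$ to $P\cH$. By Lemma~\ref{l1}(a),
\[
\pi(u_k)Q-Q\pi'(u'_k)=P[J(u_k)-J'(u'_k)]P' ,
\]
which has norm at most $4\eta$. Lemma~\ref{l2} and Schur's lemma give
\begin{equation}\label{Q}
\Big\|Q-\bigoplus_\alpha I\otimes Q_\alpha\Big\|\le\zeta:=104\kappa^3\eta
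\end{equation}
for some operators $Q_\alpha:\cH'_{\alpha,2}\to\cH_{\alpha,2}$.

Third, we compare the states. Put $\Sigma=\sigma+I$ and $\Sigma'=\sigma'+I$. Equation~(\ref{fit}) gives $\pm(\sigma-\sigma')\le\eta(\Sigma+\Sigma')$, and hence $\Sigma/2\le\Sigma'\le2\Sigma$. Therefore
\begin{equation}\label{F}
\sigma-\sigma'=\Sigma^{1/2}F\,\Sigma'^{1/2},\qquad\|F\|\le3\eta .
\end{equation}
Fix $\alpha$ and suppose that $y:=\|Y_\alpha\|\ge\|Y'_\alpha\|$; the other case is symmetric. Let $q$ project onto a top eigenvector of $Y_\alpha$, and put $\lambda=\Tr(qY')/y\le1$. We have
\[
\pi(q)(\sigma-\sigma')\pi'(q)=\Gamma(qY)Q\pi'(q)-\pi(q)Q\Gamma'(Y'q).
\]
By Lemma~\ref{l1}(b), both $\|\pi(q)\Sigma^{1/2}\|_2^2$ and $\|\Sigma'^{1/2}\pi'(q)\|_2^2$ are at most $2y$. The left side thus has trace norm at most $6\eta y$. By Eq.~(\ref{Q}), the right side is within $2\zeta y$ of $y\,q\otimes(\rho_\alpha Q_\alpha-\lambda Q_\alpha\rho'_\alpha)$ in trace norm. Hence
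\begin{equation}\label{rho}
\|\rho_\alpha Q_\alpha-\lambda Q_\alpha\rho'_\alpha\|_1\le6\eta+2\zeta .
\end{equation}

Now let $p$ be any pure state of $\cH_{\alpha,1}$ and a reference system, on which all maps act trivially. For $\omega=\Gamma(p)$ and $\omega'=\Gamma'(p)$,
\begin{equation}\label{split}
\omega-\lambda\omega'=\omega(I-P')-\lambda(I-P)\omega'+(\omega Q-\lambda Q\omega').
\end{equation}
Since $\omega=\pi(pY^{-1})\sigma$ and $\sigma'(I-P')=0$, the first term equals $BF(I-P')$ with $B=\pi(pY^{-1})\Sigma^{1/2}$. This operator has rank $d_\alpha$, and
\[
\|B\|_2^2=\Tr(pY^{-1})+d_\alpha\Tr(pY^{-2})\le2/d_\alpha .
\]
So $\|B\|_1\le\sqrt2$, and the first term has trace norm at most $5\eta$. The second term obeys the same bound. By Eqs.~(\ref{Q}) and (\ref{rho}), the third has trace norm at most $6\eta+4\zeta$.

Thus $\|\omega-\lambda\omega'\|_1\le16\eta+4\zeta$. Taking the trace shows that $1-\lambda$ is bounded by the same number, so $\|\omega-\omega'\|_1\le32\eta+8\zeta\le10^3\kappa^3\eta$. Every state of $\cN$ and the reference is a mixture of such states $p$, and Theorem~\ref{t1} follows.

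\section{Approach to find steady-state manifolds from experiments}\label{sec4}

It remains to measure matrices that the true system fits. For now, suppose that $\cP$ can be applied exactly. Define
\begin{equation}
\theta_\alpha=\big(n_\alpha\Tr\rho_\alpha^2/d\big)^{1/2}\in[1/d,1].
\end{equation}
Appendix~\ref{appA} derives the following bounds from known tomography procedures.

\begin{lemma}\label{l3}
Let $0<\eta,\delta\le1/2$ and $\ell=\ln(d/\delta)$.

(a) For a state $\varrho$ on $\cH$ and $1\le r\le d$, $O(dr^{\nu-1}\ell/\eta^2)$ copies give a Hermitian $\hat\varrho$ such that $\pm(\hat\varrho-\varrho)\le\eta(\varrho+I/r)$ with probability at least $1-\delta$.

(b) For a known $Z$ with $\|Z\|\le2$, $O(d^\nu\ell/\eta^2)$ applications of $\cP$ give an estimate $\cP^*(Z)+\xi$ with the following property. For any $W$ with $\|W\|\le1$ that is fixed beforehand, with probability at least $1-\delta$,
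\begin{equation}\label{noise}
\|\xi\|\le\eta,\qquad\|\Gamma^*(W\xi)_\alpha\|\le\eta\theta_\alpha\quad\forall\alpha .
\end{equation}
\end{lemma}

The conserved part of a random observable has size about $\theta_\alpha$ in block $\alpha$. It can be as small as $1/d$, far below the tomography error $\eta$. By Eq.~(\ref{noise}), however, the conserved part of that error is smaller still. We can therefore double the estimate and measure it again, as in the noisy power method \cite{HP}. Different blocks reach size one at different stages, so we need a filter that stops those that arrive first. Lemma~\ref{l1}(a) ensures that a filter acting from the left does not mix the blocks.

Let $b$ be a small absolute constant, fixed below. Set
\begin{gather*}
T=\lceil\log_2d\rceil,\quad m=\lceil768\ln(10d)\rceil,\quad M=m(T+1),\\
g=\frac{b^2}{25(T+1)},\qquad\eta=10^{-4}\epsilon\kappa^{-3}.
\end{gather*}
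Then $\kappa=O(\log^2d)$ and $\eta\le b^2/T$. The approach has three steps.

The first step is to amplify conserved quantities. Draw $G$ from the Gaussian unitary ensemble (GUE) with entry variance $1/d$, and set $Z_0=bG$. For $j=0,\dots,T$, take two independent estimates $\hat A_j,\hat B_j$ of $\cP^*(Z_j)$ and set
\begin{equation}\label{iter}
Z_{j+1}=2W_j\hat B_j,\qquad W_j=(I+\hat A_j\hat A_j^\dagger)^{-1}.
\end{equation}
Abort if $\|Z_j\|>2$ at any stage. For each $j$, also estimate $\cP^*$ on the unitary $\exp[i(\hat A_j+\hat A_j^\dagger)/2]$. Carry out $m$ independent repetitions, and call the $M$ estimates of this last kind $\hat U_1,\dots,\hat U_M$. Finally, obtain $\hat\sigma=d\hat\varrho$ from Lemma~\ref{l3}(a) with $\varrho=\cP(I/d)$ and $r=d$. Every estimate has accuracy $\eta$ and failure probability $0.01/(3M+1)$.

The second step is to choose any model that fits $\hat U_1,\dots,\hat U_M,\hat\sigma$ with accuracy $\eta$. This uses no further experiments. Denote the encoding of the model by $\hat\Gamma$.

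The third step is to remove the blocks that are not steady. Sample $K=\lceil\tau\ln(100d)\rceil$ times from $\mu$. For each block of the model, pick a pure state $p$ of its first factor, and let $\hat\omega=\hat\Gamma(p)$ and $r=\mathrm{rank}\,\hat\omega$. For each sampled $t$, estimate $\varrho=\cE_t(\hat\omega)$ by Lemma~\ref{l3}(a), with accuracy $\epsilon/20$ and failure probability $0.01/(Kd)$. Discard the block if, for some $t$,
\begin{equation}\label{test}
2\max_{\Pi}\Tr[\Pi(\hat\omega-\hat\varrho)]>\epsilon/2 ,
\end{equation}
where $\Pi$ ranges over projections of rank at most $r$. Output the remaining blocks of $\hat\Gamma$.

The analysis of the first step is contained in the following lemma.

\begin{lemma}\label{l4}
With probability at least $0.97$, there are $g$-expanding unitaries $u_k\in\cN$ such that the model $(\cP,u_1,\dots,u_M)$ fits the data with accuracy $\eta$.
\end{lemma}

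An $n\times n$ GUE matrix $\gamma$ with entry variance $1/n$ obeys $\Pr(\|\gamma\|>x)\le Ce^{-cnx^2}$ for $x\ge C$ \cite{Vershynin}. Fix $R\ge1$ such that $\Pr(\|\gamma\|>R)\le1/1600$ for all $n$. For small $b$, all $m$ starting matrices have norm at most $2$, except with probability $0.01$. All estimates satisfy Lemma~\ref{l3}, with $W=W_j$ for $\hat B_j$, except with probability $0.01$. Assume both events. Since $\|W_j\hat A_j\|\le1/2$, we have $\|Z_{j+1}\|\le1+4\eta$, so the procedure does not abort.

Put $a_j=\Gamma^*(Z_j)$, $h_j=(a_j+a_j^\dagger)/2$, and $u_j=e^{ih_j}$. The unitary formed from $\hat A_j$ is within $\eta$ of $e^{iJ(h_j)}$, and $\Gamma^*(e^{iJ(h_j)})=u_j$ by Lemma~\ref{l1}(a). Hence Eq.~(\ref{fit}) holds for the $M$ unitaries obtained from all repetitions. We must show that they are expanding.

Consider one repetition. The matrices $\gamma_\alpha=\Gamma^*(G)_\alpha/\theta_\alpha$ are independent GUE matrices with entry variances $1/n_\alpha$. Let $j_\alpha=\lfloor\log_2(1/\theta_\alpha)\rfloor\le T$ and $s_j=2^jb\theta_\alpha$. We claim that if $\|\gamma_\alpha\|\le R$, then
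\begin{equation}\label{lin}
\|u_{j,\alpha}-I-is_j\gamma_\alpha\|\le s_j/20\qquad(j\le j_\alpha).
\end{equation}
Write $\hat B_j=J(a_j)+\xi_j$. Lemma~\ref{l1}(a) gives the exact recursion
\[
a_{j+1}=2\Gamma^*(W_j)a_j+2\Gamma^*(W_j\xi_j).
\]
Because $0\le I-W_j\le\hat A_j\hat A_j^\dagger$,
\[
\|I-\Gamma^*(W_j)_\alpha\|\le\|P_\alpha\hat A_j\|^2\le(\|a_{j,\alpha}\|+\eta)^2 .
\]
Let $e_j=\|a_{j,\alpha}/s_j-\gamma_\alpha\|$, so that $e_0=0$. As long as $e_j\le1$,
\[
e_{j+1}\le e_j+2R(2Rs_j+\eta)^2+\eta/(2^jb).
\]
The $s_j$ grow geometrically and do not exceed $b$ for $j\le j_\alpha$. Induction therefore gives
\[
e_j\le6R^3b^2+4RT\eta^2+2\eta/b\le1/50
\]
when $b$ is small. Expanding $e^{ih_{j,\alpha}}$ adds an error of at most $2R^2s_j^2$, and Eq.~(\ref{lin}) follows for small $b$.

Next, fix blocks $\alpha,\beta$, possibly equal, with $x:=\theta_\beta/\theta_\alpha\le1$. Consider operators $X:\cH_{\beta,1}\to\cH_{\alpha,1}$, traceless if $\alpha=\beta$, and the self-adjoint map $D(X)=\gamma_\alpha X-xX\gamma_\beta$ on them. The GUE moments $\EE\gamma^2=I$, $\EE\gamma X\gamma=(\Tr X)I/n$, and $\EE\gamma^4\le3I$ give $\EE D^2\ge1$ and $\EE D^4\le48$.

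Call the repetition good if $\|\gamma_\alpha\|,\|\gamma_\beta\|\le R$. Let $S=D^2$ in that case, and $S=0$ otherwise. The Cauchy-Schwarz inequality gives $\EE S\ge1-\sqrt{48/800}\ge3/4$. Using $e^{-z}\le1-z+z^2/2$ for $z\ge0$, we get $\EE e^{-S/96}\le1-1/192$. The Ahlswede-Winter inequality \cite{AW} for the sum over the $m$ repetitions yields
\begin{align*}
\Pr\Big[\lambda_{\min}\Big(\sum S\Big)\le\frac m4\Big]
&\le n_\alpha n_\beta\,e^{m/384}\big\|\EE e^{-S/96}\big\|^m\\
&\le n_\alpha n_\beta\,e^{-m/384}.
\end{align*}
The sum of these probabilities over all pairs is at most $0.01$.

Assume that none of these events occurs, and take $j=j_\alpha\le j_\beta$, for which $2^jb\theta_\alpha>b/2$. Equation~(\ref{lin}) for both blocks and the triangle inequality give
\[
\Big(\sum_{\rm good}\|u_{j,\alpha}X-Xu_{j,\beta}\|_2^2\Big)^{1/2}
\ge\frac b2\Big(\frac12-\frac1{10}\Big)\sqrt m\,\|X\|_2 .
\]
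Taking adjoints gives the same bound with $\alpha$ and $\beta$ exchanged. Summing over the blocks of an operator on $\cK$ gives Eq.~(\ref{exp}) with $g=b^2m/(25M)$. This proves Lemma~\ref{l4}, and we can now state the main result.

\begin{theorem}\label{t2}
Under (A1) and (A2), the approach can be carried out with
\begin{equation}\label{cost}
O\big(\tau d^\nu\epsilon^{-2}\,\log^{15}\!d\;\log(d\tau/\epsilon)\big)
\end{equation}
uses of the dynamics, where $\nu=2$ for general protocols and $\nu=3$ for single-copy protocols. With probability at least $0.9$, its output has the same number of blocks and the same dimensions $n_\alpha$ as the whole SSM in Eq.~(\ref{ssm}). Up to relabeling and a choice of bases in the $\cH_{\alpha,1}$, its encoding is within diamond distance $\epsilon$ of the encoding of the SSM.
\end{theorem}

The first step makes $3M+1=O(\log^2d)$ estimates, so it applies $\cP$ a total of $N=O(d^\nu\epsilon^{-2}\log^{15}d)$ times. Replace each application by $\cF^{k\tau}$ with $k=\lceil\log_2(100N)\rceil$. Since $\cF^{k\tau}-\cP=(\cF^\tau-\cP)^k$, condition (A1) shows that this changes the probability of any event by at most $0.01$. By Lemma~\ref{l4}, a fitting model exists. By Theorem~\ref{t1}, the chosen one has the same algebra as $\cP$ and satisfies $\|\hat\Gamma-\Gamma\|_\diamond\le\epsilon/10$.

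In the third step, $\hat\omega-\varrho$ is traceless and has at most $r$ positive eigenvalues. By Lemma~\ref{l3}(a), the left side of Eq.~(\ref{test}) is therefore within $\epsilon/5$ of $\|\hat\omega-\varrho\|_1$. By Lemma~\ref{l1}(c), this is in turn within $\epsilon/5$ of $\|\rho_\alpha-\rho_\alpha(t)\|_1$. So no steady block is discarded. By (A2), any other block survives with probability at most $(1-1/\tau)^K\le1/(100d)$. The ranks $r$ sum to at most $d$, so this step takes $O(Kd^\nu\epsilon^{-2}\log(d\tau))$ uses. The failure probabilities add up to at most $0.06$, which proves Theorem~\ref{t2}.

The cost cannot be lowered by more than logarithmic factors.

\begin{theorem}\label{t3}
For $\tau\ge4$, small $\epsilon$, and large $d$, any protocol with the guarantee of Theorem~\ref{t2} needs $\Omega(\tau d^\nu/\epsilon^2)$ uses. This holds even for a single channel that is known to have a unique steady state.
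\end{theorem}

Take $\cE(X)=(1-4/\tau)X+(4/\tau)\varrho\,\Tr X$, whose only steady state is $\varrho$. Then $\|\cF^\tau-\cP\|_\diamond\le2e^{-2}$, so (A1) holds. One use can be simulated by doing nothing or, with probability $4/\tau$, by replacing the system with a copy of $\varrho$. A protocol with $N$ uses thus consumes at most $100N/\tau$ copies, except with probability $0.04$, and estimates $\varrho$ within $\epsilon$ in trace norm. A single-copy protocol measures these copies one at a time. Such an estimate requires $\Omega(d^2/\epsilon^2)$ copies in general \cite{Haah}, and $\Omega(d^3/\epsilon^2)$ copies for adaptive single-copy measurements \cite{Chen}. Theorem~\ref{t3} follows.

\section{Examples}\label{sec5}

Three examples show the roles of amplification, memory effects, and the third step.

\textit{Example 1.} Let $d$ be even, let $Z$ be an unknown traceless Hermitian unitary, and take the single channel
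\[
\cE(X)=[I\,\Tr X+Z\,\Tr(ZX)]/d .
\]
Its SSM is spanned by the two states $(I\pm Z)/d$, and $\tau=2$. Here $\theta_\alpha=\sqrt2/d$, so about $\log_2d$ doublings are needed. Theorem~\ref{t2} finds the SSM to constant accuracy with $\tilde O(d^3)$ single-copy uses.

In contrast, a single-copy protocol whose runs are fixed in advance needs $\Omega(d^4)$ uses, although the full-rank steady state $I/d$ is known. To see this, choose $Z$ uniformly at random. It suffices to consider pure inputs $\psi$ and rank-one measurements. An outcome $\varphi$ then has likelihood ratio $1+\langle Z\rangle_\psi\langle Z\rangle_\varphi$ relative to the state $I/d$. Since $\EE\langle Z\rangle_\psi^4=3/[(d+1)(d+3)]$, the mean $\chi^2$ divergence of a run is at most $3/d^2$. So $N$ runs carry at most $3N/d^2$ nats about $Z$.

A successful output with $\epsilon\le1/2$ provides a contraction $\hat Z$ with $|\Tr(Z\hat Z)|\ge d/2$, namely the difference of its two block projections. For a fixed contraction, this event has probability at most $2e^{-cd^2}$ by concentration on the unitary group \cite{Meckes}. Fano's inequality then gives $N=\Omega(d^4)$.

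\textit{Example 2.} Let $\cH=\mathbb C^2\otimes\mathbb C^{d/2}$ in an unknown basis, and let $\cP$ reset the second factor to an unknown full-rank state. Consider
\[
\cE_t=[1-f(t)]\,\id+f(t)\,\cP,\qquad0\le f(t)\le1 .
\]
The dynamics is non-Markovian when $f$ is not monotone. The maps commute, and (A1) holds with $\tau=\lceil3/\bar f\rceil$, where $\bar f=\int f\,d\mu>0$. The hidden noiseless qubit is thus found with $\tilde O(d^2/(\bar f\epsilon^2))$ uses. The Kraus rank of $\cP$ is $d^2/4$, so low-rank process tomography offers no comparable saving.

\textit{Example 3.} Let $\Pi=I-\ket0\bra0$, and replace $\cP$ in Example 2 by the time-dependent map
\[
X\mapsto\bra0X\ket0\,\ket0\bra0+\Tr(\Pi X)\,\varrho_t ,
\]
where $\varrho_t$ is a state on $\Pi\cH$. The averaged dynamics has two blocks, with states $\ket0\bra0$ and $\bar\varrho=\bar f^{-1}\int f(t)\varrho_t\,d\mu$. The second block moves by $f(t)\|\varrho_t-\bar\varrho\|_1$ at time $t$. If this is not identically zero and (A2) holds, the third step discards the block and leaves the true SSM, $\mathbb C\ket0\bra0$.

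\section{Summary and remarks}\label{sec6}

We have given an approach that finds the whole SSM of an unknown open system in three steps: amplify random conserved quantities, fit a model to them and to $\cP(I)$, and discard the blocks that move. It removes both inputs of Ref.~\cite{Zhang}, the Kraus operators and the given steady state, together with the restriction to the support of that state. Up to logarithmic factors, the worst-case cost of finding the manifold equals that of finding one steady state, for both single-copy and general protocols.

The result concerns the number of uses of the dynamics. The matrices that control the experiments take polynomially many arithmetic operations to compute. The fit in the second step is a finite feasibility problem with polynomial constraints, and we have not shown that it can be solved in polynomial time. When the Kraus operators are known exactly, the algebraic algorithms remain the appropriate tool. We have also not optimized the power of $\log d$ in Eq.~(\ref{cost}).

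The dimensions $d_\alpha$ of the noisy factors are not determined exactly, because $\rho_\alpha$ may have arbitrarily small eigenvalues. If (A2) is dropped, the proof of Theorem~\ref{t2} still shows that every steady block is kept. It also shows that every kept block moves by less than $\epsilon$ outside a set of times of measure less than $1/\tau$.

\appendix
\section{}\label{appA}

We prove Lemma~\ref{l3}. The scalar tail bounds and net estimates used here are standard \cite{Vershynin}. Let $O$ be a fixed Hermitian operator, let $N$ be the number of samples, and let $1\le s\le N$. Each of Eqs.~(\ref{single}), (\ref{joint}), and (\ref{dual}) below holds with probability at least $1-Ce^{-s}$.

For single-copy measurements we use the estimator of Ref.~\cite{GKKT}. Measure each copy with the uniform rank-one POVM, and average $(d+1)\ket\psi\bra\psi-I$ over the outcomes $\psi$. The result $\hat\varrho$ is unbiased. For Haar-random $\psi$ and traceless $O$, the permutation formula for moments gives $\EE\bra\psi O\ket\psi^k\le k!(\|O\|_2/d)^k$ for even $k$. Hence, for any $O$, the variable $(d+1)\bra\psi O\ket\psi-\Tr O$ is subexponential with parameter $C\|O\|_2$. The outcome density $d\bra\psi\varrho\ket\psi$ has mean square at most $2$, so the Cauchy-Schwarz inequality transfers this property to the outcomes. Bernstein's inequality gives
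\begin{equation}\label{single}
|\Tr[O(\hat\varrho-\varrho)]|\le C\|O\|_2\sqrt{s/N}.
\end{equation}

For joint measurements we follow Ref.~\cite{PSTW}, with a randomized normalization that simplifies the tails. Let $\varrho$ have dimension $D\le2d$. There is a channel that converts $\varrho^{\otimes N}$ into $N$ copies of a random purification $\psi\in\mathbb C^D\otimes\mathbb C^D$ \cite{TWZ}. Hayashi's measurement \cite{Hayashi} then returns a unit vector $v$ with density proportional to $|\langle v|\psi\rangle|^{2N}$.

Multiply $v$ by the square root of an independent Gamma variable of shape $N+D^2$. The resulting vector $w$ has density proportional to $|\langle w|\psi\rangle|^{2N}e^{-\|w\|^2}$. Up to a phase, $w=\sqrt y\,\psi+z$. Here $y$ is a Gamma variable of shape $N+1$, and $z$ is an independent standard complex Gaussian vector orthogonal to $\psi$. Define $\hat\varrho=(\Tr_2\ket w\bra w-DI)/N$ and $\tilde O=O\otimes I$. Then
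\begin{align*}
N\Tr[O(\hat\varrho-\varrho)]={}&(y-N-1)\Tr(O\varrho)+2\sqrt y\,\mathrm{Re}\bra z\tilde O\ket\psi\\
&+\bra z\tilde O\ket z-\EE\bra z\tilde O\ket z .
\end{align*}
We have $\|\tilde O\psi\|^2=\Tr(O^2\varrho)$ and $\|\tilde O\|_2=\sqrt D\|O\|_2$. The Gamma, Gaussian, and Hanson-Wright tail bounds therefore give
\begin{equation}\label{joint}
|\Tr[O(\hat\varrho-\varrho)]|\le C\sqrt{\frac{s\Tr(O^2\varrho)}N}+C\|O\|_2\frac{\sqrt{ds}+s}N .
\end{equation}

For part (a), let $B=(\varrho+I/r)^{-1/2}$ and $O=B\ket x\bra xB$, with $x$ in a $1/4$-net of the unit sphere of size at most $9^{2d}$. Then $\|O\|_2\le r$ and $\Tr(O^2\varrho)\le r$. Take $s=Cd\ell$, and let $N$ be a large multiple of $r^{\nu-1}s/\eta^2$. Equation~(\ref{single}) or (\ref{joint}) and a union bound give $\|B(\hat\varrho-\varrho)B\|\le\eta$, as required.

For part (b), splitting and rescaling $Z$ lets us assume that it is Hermitian with $\|Z\|\le1$. Put $A=\cP^*(Z)$. In a single-copy protocol, prepare a Haar-random $\psi$, apply $\cP$, and measure $Z$ with outcome $o$. The matrix $d\,o\,[(d+1)\ket\psi\bra\psi-I]$ has mean $A$. Its average over $N$ runs obeys Eq.~(\ref{single}) with an extra factor $d$.

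In a general protocol, apply $\cP$ to half of a maximally entangled pair, measure that half with the POVM $(I\pm Z)/2$, and store the sign in a qubit. This prepares
\[
\varrho=\sum_\pm\ket\pm\bra\pm\otimes\frac{I\pm A^\top}{2d},\qquad\|\varrho\|\le1/d .
\]
Since $\Tr(OA)=d\,\Tr\{[(\ket+\bra+-\ket-\bra-)\otimes O^\top]\varrho\}$, the estimate $\hat\varrho$ gives a linear estimate of $A$, to which Eq.~(\ref{joint}) applies.

In both cases, take $s=Cn\ell$ with $1\le n\le d$, and let $N$ be a large multiple of $d^\nu\ell/\eta^2$. The error $\xi$ then satisfies
\begin{equation}\label{dual}
|\Tr(O\xi)|\le\tfrac12\eta\sqrt{n/d}\,\|O\|_2 .
\end{equation}
After adjusting the constant in $N$, this also holds for non-Hermitian $O$. Taking $n=d$ and $O=\ket{x'}\bra x$, with $x,x'$ in a $1/4$-net, gives $\|\xi\|\le\eta$. Finally,
\[
\bra x\Gamma^*(W\xi)_\alpha\ket{x'}=\Tr[\Gamma(\ket{x'}\bra x)W\xi],
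\]
and $\|\Gamma(\ket{x'}\bra x)W\|_2^2\le\Tr\rho_\alpha^2$. Taking $n=n_\alpha$, a $1/4$-net in $\cH_{\alpha,1}$, and a union bound over the blocks gives the second inequality in Eq.~(\ref{noise}). Lemma~\ref{l3} is proved.

\end{document}
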